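\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}[1]{\mathbf{#1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\f}{\boldsymbol{\phi}}
\newcommand{\hx}{\hat{\mathbf{x}}}
\newcommand{\hy}{\hat{\mathbf{y}}}
\newcommand{\hf}{\hat{\boldsymbol{\phi}}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\bW}{\bar{\mathbf{W}}}
\newcommand{\uh}{\mathsf{u}}
\newcommand{\fl}{\mathsf{fl}}
\newcommand{\err}{\mathsf{err}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{model}[theorem]{Model}
\numberwithin{equation}{section}

\title{Rounding-error avalanches in mixture-of-experts language models}
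\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many of the largest language models are sparse mixtures of experts, whose routers make the transformer a discontinuous function.
We prove matching upper and lower bounds on the forward error of low-precision inference for this architecture, with weights that are Gaussian perturbations of arbitrary matrices of bounded norm.
When there are many experts, every layer halves the number of correct digits: at unit round-off $\uh$, the error after $L$ layers is of order $\uh^{2^{-L}}$.
When the number of experts is fixed and the residual branches are scaled with depth, a single wrong routing decision sets off an avalanche that raises the error to order one.
For $N$ well-separated tokens, this happens with probability of order $\min\{1, NL\uh\}$, so $\log_2(NL) + \mathcal{O}(1)$ bits are necessary and sufficient.
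For wide, randomly initialised models with $\uh \to 0$ and $L\uh \to \infty$, the error converges to a positive constant that depends on neither the precision nor the rounding rule.
All of this occurs even though the router is evaluated exactly.
Under the same depth scaling, replaying the routing decisions or making the gates continuous restores an error of order $\uh$.
\end{abstract}

\noindent\textbf{Keywords:} transformer; mixture of experts; inference; numerical stability; smoothed analysis; spontaneous stochasticity.

\section{Introduction}
\emph{Large language models} (LLMs) are evaluated in number formats with a handful of significant bits, and it falls to rounding error analysis to say how many bits are enough.
For transformers with dense feedforward mechanisms, \citet{budzinskiy2025} bounded the forward error of inference to first order in the unit round-off $\uh$.
Their bound has the classical form: local errors of order $\uh$ are multiplied by amplification factors, which are built from the condition numbers of the blocks and do not depend on the sequence length.

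That analysis sets aside the sparse \emph{mixture of experts} (MoE) of \citet{shazeer2017}, on which many frontier LLMs are built \citep{jiang2024, deepseek2024}.
In an MoE block, a \emph{router} scores $E$ experts and activates the best $k$.
An arbitrarily small error can change this choice.
In practice, two implementations of the same model often select different experts, and the discrepancy can derail reinforcement learning \citep{ma2025}.

One might expect the damage to be limited.
A rounding error changes a routing decision with probability $\mathcal{O}(\uh)$, and in a model of depth $L$ each change moves the residual stream by a relative amount of order $L^{-1/2}$.
Adding up independent changes predicts an error of order $\sqrt{\uh}$.
We prove that this prediction is wrong, because each change makes further changes more likely.
If the exact and computed states form an angle $\theta$, a fraction of order $\theta$ of their experts differ.
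As a function of relative depth, the angle then obeys $(\theta^2)' \asymp \theta$.
This equation has a solution that leaves zero immediately, and we determine when finite-precision inference follows it.

\subsection{Contributions and outline}
We develop a two-sided forward error analysis of decoder-only MoE transformers.
The rounding is deterministic, and no higher-order terms in $\uh$ are discarded.

For fine-grained mixtures, with $E \gtrsim 1/\uh$ experts, Theorem~\ref{thm:many} shows that the error after $L$ layers is of order $\uh^{2^{-L}}$.
A dense layer loses at most a fixed number of digits, whereas a routed layer loses half of them.
This holds for Gaussian perturbations of any bounded weights, even those that contract errors strongly.

For a fixed number of experts, Proposition~\ref{prop:avalanche} shows that the error grows linearly with depth after one wrong decision, and reaches order one.
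Theorem~\ref{thm:threshold} determines the probability of such an avalanche up to constant factors, and thereby the required precision up to $\mathcal{O}(1)$ bits.
That precision grows with both the depth and the sequence length.
First-order analysis cannot detect the effect: with the routing held fixed, the error is $\mathcal{O}(\uh)$ uniformly in depth, width, and sequence length (Proposition~\ref{prop:replay}).

At random initialisation, Theorem~\ref{thm:limit} identifies the size of the error exactly.
It converges to a positive limit that does not involve $\uh$.
In particular, the limits of infinite precision and infinite depth do not commute.

Section~\ref{sec:background} describes the architecture, the weights, and the arithmetic.
Section~\ref{sec:residual} provides the main tool, a supermartingale inequality for the reciprocal of the area spanned by the exact and computed states.
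Sections~\ref{sec:moe} and~\ref{sec:attention} treat the MoE and self-attention mechanisms, and Section~\ref{sec:transformer} contains the main theorems.

\subsection{Limitations}
First, the weights have an independent Gaussian component, and our constants deteriorate rapidly as its size decreases.
Training makes the learned part of the weights depend on the initialisation, which our model does not capture.
We do not claim that any particular pre-trained LLM is in the avalanche regime, and we report no experiments.

Second, we regard the weights as data and round only the input and the activations.
Accumulation, nonlinear functions, the residual stream, and the router are exact.
Weight quantisation is not covered.

Third, we omit biases, shared experts, capacity limits, and the stabilisation parameter of layer normalisation.
Theorem~\ref{thm:threshold} does not track the dependence on $k$ and $E$, and Theorem~\ref{thm:limit} keeps the sequence length fixed.

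\subsection{Related work}
Rounding errors in feedforward networks were analysed by \citet{beuzeville2026}, and in dense transformers by \citet{budzinskiy2025}; see also the sensitivity bounds of \citet{emadi2026}.
\citet{chatelain2026} compare rounding modes in GPT-2, \citet{xie2026} obtain depth-independent first-order bounds under a noise model, and \citet{tarawneh2026} measures how the tolerable perturbation decays with depth.

Evaluating routers in higher precision goes back to \citet{fedus2022}, and \citet{puigcerver2022} study the Lipschitz constants of MoE layers.
Replayed routing is used by \citet{zheng2025} and \citet{ma2025}, and continuous sparse gates by \citet{wang2025}.
Fine-grained mixtures are advocated by \citet{dai2024} and \citet{he2024}.
We know of no earlier proof that routing amplifies rounding errors to order one.

The square-root response of threshold units is known from the mean-field theory of random networks \citep{vreeswijk1998, blumenfeld2019}, and \citet{jonasson2023} prove noise sensitivity for deep random threshold networks.
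Theorem~\ref{thm:many} rests on the same mechanism, but allows arbitrary bounded means, attention, and top-$k$ selection.
The mean-square argument for smooth residual networks in Proposition~\ref{prop:replay} follows \citet{marion2025}, and covariance equations such as \eqref{eq:ode} appear in \citet{hayou2023}.

In turbulence, the finite-time separation of arbitrarily close trajectories in a rough velocity field is called \emph{spontaneous stochasticity} \citep{bernard1998, lejan2002}.
The selection of a solution of a non-Lipschitz equation by vanishing noise was studied by \citet{bafico1982}.
We borrow this picture.
Martingales built from powers of a Gram determinant are familiar from Wishart processes \citep{bru1991}.

\section{Background and preliminaries}
\label{sec:background}

\subsection{Notation}
For $\x, \x' \in \Real^p$, we write $\langle \x, \x' \rangle = \x^\top \x' / p$ and $\|\x\| = \|\x\|_2 / \sqrt{p}$.
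Unit vectors, orthonormality, Gram matrices, and the operator norm $\|\W\|$ all refer to this root-mean-square norm.
The area spanned by two vectors and their smallest singular value are
\begin{equation*}
    A(\x, \x') = \|\x\| \|\x'\| \sin \angle(\x, \x'), \qquad
    \varsigma(\x, \x') = \min_{v_1^2 + v_2^2 = 1} \|v_1 \x + v_2 \x'\|.
\end{equation*}
Since $\|\x\| \sin \angle(\x, \x')$ is the distance from $\x$ to the span of $\x'$,
\begin{equation}
\label{eq:geometry}
    \frac{A(\x, \x')}{(\|\x\|^2 + \|\x'\|^2)^{1/2}} \leq \varsigma(\x, \x') \leq \|\x\| \sin \angle(\x, \x') \leq \|\x - \x'\|.
\end{equation}
We also have $A(\x, \x') \leq \|\x\| \|\x - \x'\|$.

Positive constants $c$ and $C$ may change from line to line.
Unless stated otherwise, they depend only on the parameters $\Lambda, \sigma, d_{head}, k, E$ and the gates introduced below.
By the \emph{maximal inequality} we mean $\Prob(\sup_m V_m \geq t) \leq \Ex V_0 / t$ for a non-negative supermartingale $(V_m)$.

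\subsection{Transformer architecture}
The input $\M{X}_0 \in \Real^{d \times N}$ has unit columns, one for each token.
A pre-normalised transformer of depth $L$ computes
\begin{equation}
\label{eq:transformer}
    \x_{m,n} = \x_{m-1,n} + \xi \W_m \f_{m,n}, \qquad 1 \leq m \leq 2L, \quad 1 \leq n \leq N.
\end{equation}
Here, $\xi > 0$ scales the residual branches and $\W_m$ is the output matrix of block $m$.
The \emph{features} $\f_{m,n}$ are functions of the normalised columns $\y_j = \x_{m-1,j} / \|\x_{m-1,j}\|$.
Every block has its own weights, and we suppress the index $m$ where possible.

For odd $m$, the block is causal multi-head self-attention with head dimension $32 \leq d_{head} \leq d$.
The vector $\f_n \in \Real^d$ stacks the outputs $\sum_{j \leq n} s_j \M{v}_j$ of all heads.
In head $h$, the vector $\M{s}$ is the softmax of the logits $b_j = \M{q}^\top \M{k}_j / \sqrt{d_{head}}$, $j \leq n$, where
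\begin{equation*}
    \M{q} = \M{R}_n \W_{Q,h} \y_n, \qquad \M{k}_j = \M{R}_j \W_{K,h} \y_j, \qquad \M{v}_j = \W_{V,h} \y_j,
\end{equation*}
and $\M{R}_j$ are the fixed orthogonal matrices of the rotary positional encoding.

For even $m$, the block is an MoE that acts on each column $\y$ separately.
The router computes the scores $\g = \W_R \y \in \Real^E$ and the set $S$ of indices of the $k$ largest scores, with $1 \leq k < E$.
The features are
\begin{equation*}
    \f = (\gamma_1 \h_1, \ldots, \gamma_E \h_E) \in \Real^{ED}, \qquad
    \h_i = \mathsf{GELU}(\W_{up,i} \y) \in \Real^D, \qquad
    \gamma_i = \chi_i(\g, S) \M{1}_{\{i \in S\}},
\end{equation*}
and $\W_m$ concatenates the down-projections of the experts.
For each $S$ and $i \in S$, the \emph{gate} $\chi_i(\cdot, S)$ is positive, bounded, and Lipschitz.
This covers the renormalised softmax of Mixtral and the renormalised sigmoid of DeepSeek-V3.
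By \emph{sigmoid gates} we mean $\chi_i(\g, S) = 1 / (1 + e^{-g_i})$.

The weights are chosen as in smoothed analysis \citep{spielman2004}.

\begin{model}
\label{model:weights}
Let $\Lambda \geq 1$ and $0 < \sigma \leq 1$.
The matrices $\W_m$, $\W_{Q,h}$, $\W_{K,h}$, $\W_{V,h}$, $\W_{up,i}$ and the rows of $\W_R$, across all blocks, are independent.
Each has the form $\bW + \sigma \M{G}$, where $\bW$ is deterministic with $\|\bW\| \leq \Lambda$, and $\M{G}$ has independent $\mathcal{N}(0, 1/p)$ entries, $p$ being its number of columns.
\end{model}

Thus, $\M{G}\y$ is $\|\y\|$ times a standard Gaussian vector, and orthogonal vectors have independent images.
The bound on $\bW$ says that the deterministic part of every score, query, key, value, and hidden vector has bounded norm for every normalised input.
Random initialisation is the case where $\sigma = 1$ and every $\bW$ vanishes.
Ties between scores and zero columns have probability zero.

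\subsection{Rounding error analysis}
Hats denote computed quantities.

\begin{model}
\label{model:arithmetic}
Let $0 \leq \uh \leq 2^{-5}$.
Rounding is any deterministic measurable rule with $|\fl(t) - t| \leq \uh |t|$, and the rule may differ between operands.
The computation starts from $\hat{\M{X}}_0 = \fl(\M{X}_0)$.
In every block, it rounds the normalised columns, the queries and keys before and after rotation, the values, the attention probabilities, the head outputs, and the hidden vectors $\h_i$.
All other operations are exact.
In particular, the router reads the unrounded normalised column $\hy$ and selects $\hat{S}$ from $\hat{\g} = \W_R \hy$.
\end{model}

We measure the relative forward error
\begin{equation*}
    \err_{m,n} = \|\hx_{m,n} - \x_{m,n}\| / \|\x_{m,n}\|.
\end{equation*}
A lower bound requires some rounding to take place.
We call token $n$ \emph{inexact} if
\begin{equation*}
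    \sin \angle(\x_{0,n}, \hx_{0,n}) \geq \uh / 10 > 0.
\end{equation*}
For comparison, rounding a typical high-dimensional vector to nearest turns it by about $0.4\uh$.
Our lower bounds hold even if the input is the only quantity that is rounded.

A token is \emph{misrouted} in a block if $\hat{S} \neq S$, and \emph{firmly misrouted} if also $\max_i |g_i| \leq 3$.
We say that the routing is \emph{replayed} if the computation uses the exact set $S$ in place of $\hat{S}$.

\section{Analysis of residual updates}
\label{sec:residual}
We first show that a residual update is unlikely to cancel an error, whatever the features are.

\begin{lemma}
\label{lemma:heat}
Let $\M{z}$ be a standard Gaussian vector in $\Real^q$, and let $\M{a} \in \Real^q$, $s \geq 0$, and $0 < p \leq q - 2$. Then
\begin{equation*}
    \Ex \|\M{a} + s \M{z}\|_2^{-p} \leq \big( \|\M{a}\|_2^2 + (q - p - 2) s^2 \big)^{-p/2}.
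\end{equation*}
\end{lemma}
\begin{proof}
For $\eta > 0$ and $0 \leq t \leq s^2$, let $R(\M{a}, t) = \|\M{a}\|_2^2 + (q - p - 2)(s^2 - t) + \eta$. Then
\begin{equation*}
    \big( \partial_t + \tfrac{1}{2} \nabla^2 \big) R^{-p/2} = \tfrac{1}{2} p (p + 2) R^{-p/2 - 1} \big( \|\M{a}\|_2^2 / R - 1 \big) \leq 0.
\end{equation*}
By It\^o's formula, $R(\M{a} + \M{B}_t, t)^{-p/2}$ is a bounded supermartingale for a Brownian motion $\M{B}_t$.
Compare its expectations at $t = 0$ and $t = s^2$, and let $\eta \to 0$.
\end{proof}

\begin{theorem}
\label{thm:residual}
Let $\W = \bW + \sigma \M{G}$ be an output matrix, and let $\omega = 1 + 4 \|\bW\|^2 / \sigma^2$.
For deterministic vectors $\x, \hx, \f, \hf$, put $\x' = \x + \W \f$ and $\hx' = \hx + \W \hf$.
\begin{enumerate}
    \item For $1 \leq p \leq d/4$, it holds that $\Ex \|\x'\|^{-p} \leq \omega^{p/2} \|\x\|^{-p}$.
    \item If $\Delta$ is the distance from $\f$ to the span of $\hf$, then
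    \begin{equation*}
        \Ex\, A(\x', \hx')^{-1} \leq \omega \big( A(\x, \hx)^2 + \tfrac{1}{4} \sigma^2 \Delta^2 \|\hx\|^2 \big)^{-1/2}.
    \end{equation*}
    \item With probability at least $1 - Ce^{-cd}$, it holds that $\varsigma(\x', \hx') \geq c \max\{ \varsigma(\x, \hx), \varsigma(\f, \hf) \}$.
    These constants depend only on $\Lambda$ and $\sigma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\M{P}$ be an orthogonal projection of rank $q$ with $q - p - 2 \geq d/2$, and let $s = \sigma \|\f\|$.
The triangle and Cauchy--Schwarz inequalities give $\|\M{P}\x\|^2 \leq \omega ( \|\M{P}(\x + \bW \f)\|^2 + s^2/4 )$.
By Lemma~\ref{lemma:heat},
\begin{equation}
\label{eq:projection}
    \Ex \|\M{P} \x'\|^{-p} \leq \big( \|\M{P}(\x + \bW \f)\|^2 + s^2/2 \big)^{-p/2} \leq \omega^{p/2} \big( \|\M{P} \x\|^2 + s^2/4 \big)^{-p/2}.
\end{equation}
Taking $\M{P} = \M{I}$ proves the first statement.

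For the second, write $\f = \f^\perp + \lambda \hf$ with $\f^\perp$ orthogonal to $\hf$, so that $\|\f^\perp\| = \Delta$.
Let $\x'' = \x + \W \f^\perp$.
If $\M{P}$ projects onto the orthogonal complement of $\hx$, then $A(\x'', \hx) = \|\hx\| \|\M{P} \x''\|$, and \eqref{eq:projection} with $p = 1$ yields
\begin{equation*}
    \Ex\, A(\x'', \hx)^{-1} \leq \omega^{1/2} \big( A(\x, \hx)^2 + \tfrac{1}{4} \sigma^2 \Delta^2 \|\hx\|^2 \big)^{-1/2}.
\end{equation*}
Subtracting a multiple of one vector from the other preserves the area.
Hence
\begin{equation*}
    A(\x', \hx') = A(\x'' - \lambda \hx, \hx + \W \hf), \qquad A(\x'', \hx) = A(\x'' - \lambda \hx, \hx).
\end{equation*}
The vector $\W \hf$ is independent of $\x''$.
Applying \eqref{eq:projection} again, with the projection orthogonal to $\x'' - \lambda \hx$, gives $\Ex [ A(\x', \hx')^{-1} \mid \x'' ] \leq \omega^{1/2} A(\x'', \hx)^{-1}$.

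For the third, let $\M{Z} = [\x~\hx]$, $\M{\Phi} = [\f~\hf]$, and $\M{U} = \M{Z} + \bW \M{\Phi}$.
Take an orthonormal basis of the range of $\M{U}$, together with the images under $\M{G}$ of an orthonormal basis of the range of $\M{\Phi}$.
These are at most four vectors, and the images are independent standard Gaussian vectors.
With probability at least $1 - Ce^{-cd}$, their Gram matrix is entrywise within $1/8$ of the identity, so its eigenvalues are at least $1/2$.
In that case,
\begin{equation*}
    \|(\M{U} + \sigma \M{G} \M{\Phi}) \M{v}\|^2 \geq \tfrac{1}{2} \big( \|\M{U} \M{v}\|^2 + \sigma^2 \|\M{\Phi} \M{v}\|^2 \big), \qquad \M{v} \in \Real^2.
\end{equation*}
The claim follows because $\|\M{Z} \M{v}\| \leq \|\M{U} \M{v}\| + \Lambda \|\M{\Phi} \M{v}\|$.
\end{proof}

In \eqref{eq:transformer}, both the exact and the computed features are independent of $\W_m$.
The theorem therefore applies conditionally on them, with $\xi \f$ and $\xi \hf$ in place of $\f$ and $\hf$.
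This lets us follow one token without knowing what errors attention brings in from the others.

\section{Analysis of the mixture-of-experts mechanism}
\label{sec:moe}
In this section, $\y$ and $\hy$ are deterministic unit vectors at angle $\theta$.
We write $\hy = \y \cos\theta + \y^\perp \sin\theta$ with a unit vector $\y^\perp$ orthogonal to $\y$, and put $\g^\perp = \W_R \y^\perp$.
The entries of $\g$ and $\g^\perp$ are independent Gaussian variables with variance $\sigma^2$ and means in $[-\Lambda, \Lambda]$.
Furthermore,
\begin{equation}
\label{eq:scores}
    \hat{\g} = \g \cos\theta + \g^\perp \sin\theta.
\end{equation}
Let $\f$ be the exact features at $\y$ and $\hf$ the computed features at $\hy$.
We denote the number of exchanged experts by $F = |S \setminus \hat{S}| = |\hat{S} \setminus S|$.

\subsection{Upper bounds}

\begin{proposition}
\label{prop:moe-upper}
The fourth moments of $\|\f\|$ and $\|\hf\|$ are at most $C$, even conditionally on the router. Moreover,
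\begin{equation*}
    \Ex F \leq C E \|\y - \hy\|, \qquad
    \Ex \|\f - \hf\|^2 \leq C \big( \uh^2 + \|\y - \hy\|^2 + \|\y - \hy\| \big).
\end{equation*}
The last term is absent if the routing is replayed, or if $(\gamma_i)$ is replaced by a bounded Lipschitz function of $\g$.
For sigmoid gates, the constants do not depend on $k$ and $E$.
\end{proposition}
\begin{proof}
The gates are bounded, GELU is Lipschitz, and the hidden vectors are independent of the router.
This gives the moment bounds, and also $\Ex \|\h_i - \hat{\h}_i\|^2 \leq C (\uh^2 + \|\y - \hy\|^2)$.

To bound $\Ex F$, we may assume $\|\y - \hy\| \leq 1$.
Let $\tau$ be the midpoint of the $k$th and $(k+1)$th largest entries of $\g$, and let $T = \{ i : \hat{g}_i > \tau \}$.
One of $T$ and $\hat{S}$ contains the other, so $F \leq |S \triangle T|$.
Let $\tau_i$ be the $k$th largest entry of $\g$ after deleting $g_i$.
For $i \in S \triangle T$,
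\begin{equation*}
    |g_i - \tau_i| \leq 2 |g_i - \tau| \leq 2 |g_i - \hat{g}_i|,
\end{equation*}
and hence $|(g_i + \hat{g}_i)/2 - \tau_i| \leq 3 |g_i - \hat{g}_i|$.
The variables $g_i + \hat{g}_i$, $g_i - \hat{g}_i$, and $\tau_i$ are independent, and the first has variance at least $3\sigma^2$.
Thus, $\Prob(i \in S \triangle T) \leq C\, \Ex |g_i - \hat{g}_i| \leq C \|\y - \hy\|$.

If both runs use the same set, or if the gate vector is Lipschitz, the bound $C (\uh^2 + \|\y - \hy\|^2)$ follows from the estimate for $\h_i - \hat{\h}_i$ and the Lipschitz continuity of the gates.
The event $F \geq 1$ contributes at most $C\, \Prob(F \geq 1) \leq C\, \Ex F$.
For sigmoid gates, the first bound applies separately to each expert in $S \cap \hat{S}$, and the $2F$ experts in $S \triangle \hat{S}$ contribute at most $C\, \Ex F / E$.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}
\label{lemma:hidden}
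For every $\epsilon > 0$, there is $\delta > 0$, depending only on $\epsilon, \Lambda, \sigma$, such that $\Prob(\|\h_i\| \leq \delta) \leq \epsilon$ and $\Prob(\|\hat{\h}_i\| \leq \delta) \leq \epsilon$.
\end{lemma}
\begin{proof}
In both runs, the $D$ pre-activations are Gaussian with standard deviation in $[\sigma/2, 2\sigma]$, and at least $3D/4$ of their means lie in $[-4\Lambda, 4\Lambda]$.
If the hidden vector has norm at most $\delta$, then at least $3D/4$ of its entries are at most $2\delta$ in modulus, or at most $4\delta$ before rounding.
At least $D/2$ entries then have both properties.
For each entry, the probability of having both tends to zero uniformly as $\delta \to 0$, since GELU vanishes only at the origin.
Markov's inequality concludes the proof.
\end{proof}

If $i \in S \setminus \hat{S}$, the $i$th block of $\hf$ vanishes.
For a firmly misrouted token, the distance $\Delta$ from $\f$ to the span of $\hf$ therefore satisfies
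\begin{equation}
\label{eq:jump}
    \Delta \geq \gamma_i \|\h_i\| / \sqrt{E} \geq c \|\h_i\|, \qquad i \in S \setminus \hat{S}.
\end{equation}

\begin{proposition}
\label{prop:misrouting}
For $0 < a \leq \sin\theta$, there is an event $\Omega(\y, \hy, a)$, determined by the router, on which the token is firmly misrouted and whose probability is at least $ca$.
For two such pairs and the same router,
\begin{equation*}
    \Prob\big( \Omega(\y, \hy, a) \cap \Omega(\y', \hy', a) \big) \leq C a^2 / \sin \angle(\y, \y').
\end{equation*}
\end{proposition}
\begin{proof}
Let $\Omega$ be the event that $g_i \in [2,3]$ for $3 \leq i \leq k+1$, that $g_i \in [-3,-2]$ for $i \geq k+2$, and that
\begin{equation*}
    |g_1 + g_2| \leq 1, \qquad 0 < g_1 - g_2 < a, \qquad g_1^\perp - g_2^\perp < -1.
\end{equation*}
These conditions are independent, so $\Prob(\Omega) \geq ca$.
On $\Omega$, the set $S$ contains $1$ but not $2$, while $\hat{g}_2 > \hat{g}_1$ by \eqref{eq:scores}.
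Hence $\hat{S} \neq S$.
Finally, the values of $g_1 - g_2$ at $\y$ and $\y'$ have a joint density bounded by $C / \sin \angle(\y, \y')$.
\end{proof}

With many experts, misrouting is the rule, and the features respond to the square root of the angle.

\begin{proposition}
\label{prop:sqrt}
Consider sigmoid gates, and let $\alpha \leq k/E \leq 1 - \alpha$ for some $\alpha > 0$. Then
\begin{equation*}
    \Prob\big( \varsigma(\f, \hf) \geq c \sqrt{\sin\theta} \big) \geq 1 - C e^{-c E \sin\theta},
\end{equation*}
with constants that depend only on $\alpha, \Lambda, \sigma$.
\end{proposition}
\begin{proof}
Put $a = \sin\theta$; we may assume that $aE$ is large.
Except with probability $Ce^{-cE}$, both $\|\g\|$ and $\|\hat{\g}\|$ are at most $\Lambda + 2$.
The $k$th largest entries of both vectors then lie in $[-K, K]$, where $K = (\Lambda + 2)/\sqrt{\alpha}$, and all active gates are at least $c$.

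Condition on $S$, on the $k$th largest entry $\tau$ of $\g$, and on its index, and suppose that $|\tau| \leq K$.
The other entries of $\g$ are independent Gaussian variables, each truncated to one side of $\tau$.
Their densities are at least $c$ within distance one of $\tau$ on that side.
Let
\begin{equation*}
    I_+ = \{ i : \tau < g_i < \tau + a,\ g_i^\perp < -1 \}, \qquad
    I_- = \{ i : \tau - a < g_i < \tau,\ g_i^\perp > 1 \}.
\end{equation*}
By Chernoff's inequality, both sets have at least $caE$ elements, except with probability $Ce^{-caE}$.
We have $I_+ \subset S$ and $I_- \cap S = \emptyset$, while \eqref{eq:scores} gives $\hat{g}_j > \hat{g}_i$ for all $i \in I_+$ and $j \in I_-$.
Thus, $\hat{S}$ either misses $I_+$ or contains $I_-$, and $F \geq caE$ in both cases.

Now condition on the router.
By Lemma~\ref{lemma:hidden} and Chernoff's inequality, except with probability $Ce^{-cF}$, at least $F/4$ indices in $S \setminus \hat{S}$ have $\|\h_i\| \geq c$, and at least $F/4$ indices in $\hat{S} \setminus S$ have $\|\hat{\h}_i\| \geq c$.
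Keeping only these blocks gives $\|v_1 \f + v_2 \hf\|^2 \geq c (v_1^2 + v_2^2) F/E$.
\end{proof}

\section{Analysis of the self-attention mechanism}
\label{sec:attention}
From attention, we need a mean-square bound that is uniform in the width and the sequence length.

\begin{proposition}
\label{prop:attention}
Let $\f_n$ be the exact features at unit vectors $\y_1, \ldots, \y_n$, and let $\hf_n$ be the computed features at unit vectors $\hy_1, \ldots, \hy_n$.
Put $\eta_j = \|\y_j - \hy_j\| + \uh$.
The fourth moments of $\|\f_n\|$ and $\|\hf_n\|$ are at most $C$, and
\begin{equation*}
    \Ex \|\f_n - \hf_n\|^2 \leq C \Big( \eta_n^2 + \frac{1}{n} \sum_{j \leq n} \eta_j^2 \Big).
\end{equation*}
\end{proposition}
\begin{proof}
Squared norms are averages over the heads, so it suffices to treat one head.
The values are independent of the logits, and Jensen's inequality gives the moment bounds.
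In particular, rounding the head output contributes at most $C\uh^2$.
In $L^8$, the error in the query is at most $C\eta_n$, and the errors in the $j$th key and value are at most $C\eta_j$.
Hence $\Ex (b_j - \hat{b}_j)^4 \leq C (\eta_n + \eta_j)^4$.

Every exact or computed query or key has Euclidean norm at most $C + (1 + \uh)^3 \|\M{z}\|_2$, for some standard Gaussian vector $\M{z} \in \Real^{d_{head}}$.
The query is independent of the keys, and
\begin{equation*}
    4 |b_j| \leq 2 d_{head}^{-1/2} \big( \|\M{q}\|_2^2 + \|\M{k}_j\|_2^2 \big), \qquad 2 d_{head}^{-1/2} (1 + \uh)^6 < 0.43.
\end{equation*}
It follows that $\Ex e^{4|b_j|} \leq C$.
The same holds for $\hat{b}_j$ and, by convexity, for $b_j(t) = (1-t) b_j + t \hat{b}_j$ with $0 \leq t \leq 1$.
Let $\M{s}(t)$ be the softmax of $\M{b}(t)$.
The inequality between the harmonic and arithmetic means gives
\begin{equation*}
    s_j(t) \leq n^{-2} \sum_{i \leq n} e^{b_j(t) - b_i(t)}, \qquad \text{whence} \qquad \Ex s_j(t)^2 \leq C / n^2.
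\end{equation*}
The derivative of $\sum_j s_j(t) \M{v}_j$ is the covariance of $\hat{b}_j - b_j$ and $\M{v}_j$ under $\M{s}(t)$.
Averaging over the values first, we obtain
\begin{equation*}
    \Ex \Big\| \frac{d}{dt} \sum_j s_j(t) \M{v}_j \Big\|^2
    \leq \Ex \Big[ \sum_j s_j(t) (\hat{b}_j - b_j)^2 \sum_i s_i(t) \|\M{v}_i\|^2 \Big]
    \leq \frac{C}{n} \sum_j (\eta_n + \eta_j)^2.
\end{equation*}
Before its final rounding, the computed output is $\sum_j s_j(1) (1 + \delta_j) \hat{\M{v}}_j$ with $|\delta_j| \leq \uh$.
By Jensen's inequality, its mean-square distance from $\sum_j s_j(1) \M{v}_j$ is at most $(C/n) \sum_j \eta_j^2$.
Integrating over $t$ and adding the contributions proves the claim.
\end{proof}

\section{Analysis of the entire transformer}
\label{sec:transformer}
Let $\mathcal{F}_m$ be generated by the weights of the first $m$ blocks, and put
\begin{equation*}
    \Pi_m = \prod_{j \leq m} \big( 1 + 4 \|\bW_j\|^2 / \sigma^2 \big).
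\end{equation*}
By Theorem~\ref{thm:residual}, for any two exact or computed columns $\x_m, \x_m'$ that are initially linearly independent,
\begin{equation}
\label{eq:supermartingales}
    \Pi_m^{-p/2} \|\x_m\|^{-p} \quad (1 \leq p \leq d/4) \qquad \text{and} \qquad \Pi_m^{-1} A(\x_m, \x_m')^{-1}
\end{equation}
are supermartingales.

For deep models, we shall assume that
\begin{equation}
\label{eq:deep}
    \xi = (2L)^{-1/2}, \qquad \sum_{m = 1}^{2L} \|\bW_m\|^2 \leq \Lambda^2.
\end{equation}
The first condition is the scaling introduced with GPT-2 \citep{radford2019}.
The second allows $\|\bW_m\|$ to be of order $L^{-1/2}$, the size of the learned updates in the feature-learning regime of \citet{yang2024}.
Under \eqref{eq:deep}, we have $1 \leq \Pi_m \leq C$, and every exact or computed column satisfies
\begin{equation}
\label{eq:norm-upper}
    \Ex \max_m \|\x_m - \x_0\|^2 \leq C.
\end{equation}
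Indeed, the features have bounded second moments.
The Gaussian parts of the updates form a martingale, to which Doob's inequality applies, and the remaining parts are controlled by $\sum_m \xi \|\bW_m\| \leq \Lambda$.

\subsection{Mean-square error}
Let $r = \Pi_{2L}^{-1/2} / 16$, and let $\zeta$ be the first $m$ at which some exact column has norm less than $r$.
The maximal inequality for \eqref{eq:supermartingales} with $p = d/4$ gives
\begin{equation}
\label{eq:norm-lower}
    \Prob(\zeta \leq 2L) \leq N 2^{-d}.
\end{equation}
Before time $\zeta$, the normalised columns satisfy $\|\y - \hy\| \leq 2 \|\x - \hx\| / r$.
Define
\begin{equation*}
    \mu_m = \max_n \Ex \big[ \|\hx_{m,n} - \x_{m,n}\|^2 \M{1}_{\{\zeta > m\}} \big], \qquad \mu_0 \leq \uh^2.
\end{equation*}
For deterministic $\M{e}$ and $\M{w}$, the Cauchy--Schwarz inequality gives
\begin{equation*}
    \Ex \|\M{e} + \W_m \M{w}\|^2 \leq (1 + \|\bW_m\|^2) \big( \|\M{e}\|^2 + \|\M{w}\|^2 \big) + \sigma^2 \|\M{w}\|^2.
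\end{equation*}
With Propositions~\ref{prop:moe-upper} and~\ref{prop:attention}, this yields
\begin{equation}
\label{eq:recursion}
    \mu_m \leq (1 + \|\bW_m\|^2) \mu_{m-1} + C \xi^2 \Big( \uh^2 + \frac{\mu_{m-1}}{r^2} + \frac{\sqrt{\mu_{m-1}}}{r} \Big).
\end{equation}
The square root appears only for even $m$, and only because of misrouting.

\begin{proposition}
\label{prop:replay}
Assume \eqref{eq:deep}.
Suppose that the routing is replayed, or that $(\gamma_i)$ is replaced by a bounded Lipschitz function of the scores.
Then $\mu_m \leq C \uh^2$ for all $m$, and $\Ex [ \err_{2L,n}^2 \M{1}_{\{\zeta > 2L\}} ] \leq C \uh^2$ for all $n$.
\end{proposition}
\begin{proof}
We have $r \geq c$, and the square root in \eqref{eq:recursion} is absent.
Since $\sum_m (\|\bW_m\|^2 + \xi^2) \leq \Lambda^2 + 1$, the discrete Gr\"onwall inequality applies.
\end{proof}

Continuity need not cost any sparsity.
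If $\M{p}$ is the softmax of $\g$ and $p_{[k+1]}$ is its $(k+1)$th largest entry, then $\gamma_i = \max\{ p_i - p_{[k+1]}, 0 \}$ is Lipschitz and activates at most $k$ experts.

For fixed weights and sufficiently small $\uh$, almost surely no token is misrouted.
Proposition~\ref{prop:replay} is therefore all that a first-order analysis can see.
The rest of the section concerns the square root.

\subsection{Many experts}

\begin{theorem}
\label{thm:many}
Let $\xi = 1$ and $\alpha \leq k/E \leq 1 - \alpha$, and consider sigmoid gates.
For every $\epsilon > 0$, there are constants $c, C > 0$, depending only on $\epsilon, \alpha, \Lambda, \sigma, d_{head}$, and a constant $C_L$ that also depends on $L$, with the following property.
If token $n$ is inexact and
\begin{equation*}
    d \geq C \log(2NL), \qquad E \geq C \uh^{-1} L^2 \log(2L),
\end{equation*}
then, with probability at least $1 - \epsilon$,
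\begin{equation*}
    c L^{-2} \uh^{2^{-l}} \leq \err_{2l,n} \leq C_L \uh^{2^{-l}}, \qquad 1 \leq l \leq L.
\end{equation*}
\end{theorem}
\begin{proof}
\emph{(Upper bound)}
The number $r$ is bounded below in terms of $L, \Lambda, \sigma$.
Induction in \eqref{eq:recursion} gives $\mu_{2l} \leq C_L \uh^{2^{1-l}}$, and it remains to use Markov's inequality and \eqref{eq:norm-lower}.

\emph{(Lower bound)}
Every update has expected norm at most $C$.
There is thus $1 \leq M \leq CL$ such that $\max_m \|\x_{m,n}\| \leq M$ with probability at least $1 - \epsilon/4$.
Let $\varsigma_m = \varsigma(\x_{m,n}, \hx_{m,n})$, so that $\varsigma_0 \geq \uh/20$ by \eqref{eq:geometry}.
We show inductively that, while the norm bound holds and outside an exceptional event,
\begin{equation}
\label{eq:halving}
    \varsigma_{2l} \geq c_1 M^{-1} \uh^{2^{-l}}.
\end{equation}

Suppose that \eqref{eq:halving} holds for $l - 1$.
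The third statement of Theorem~\ref{thm:residual}, applied to the attention block, gives $\varsigma_{2l-1} \geq c\, \varsigma_{2l-2}$.
By \eqref{eq:geometry}, the angle seen by the next router satisfies $\sin\theta \geq c\, \varsigma_{2l-2} / M$.
Proposition~\ref{prop:sqrt} and Theorem~\ref{thm:residual}, applied to the MoE block, then give
\begin{equation*}
    \varsigma_{2l} \geq c_2 \sqrt{\varsigma_{2l-2} / M} \geq c_2 \sqrt{c_1}\, M^{-1} \uh^{2^{-l}},
\end{equation*}
where $c_2$ does not depend on $c_1$.
The choice $c_1 = \min\{ c_2^2, 1/20 \}$ closes the induction.

At each step, $\sin\theta \geq c \uh / M^2$.
The exceptional event therefore has probability at most $CL ( e^{-cd} + e^{-cE\uh/M^2} )$, which is at most $\epsilon/4$ by assumption.
Finally, $\err_{2l,n} \geq \varsigma_{2l} / M$ by \eqref{eq:geometry}.
\end{proof}

After $\log_2 \log_2 (1/\uh)$ layers, the lower bound no longer depends on the precision.
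No choice of bounded deterministic weights prevents this: they can contract an error by a constant factor, but the router takes its square root.

\subsection{Many layers}
From now on, $k$ and $E$ are fixed and the gates are general.
Misrouting is then rare, and each occurrence moves the state by $\mathcal{O}(\xi)$.
We show that one occurrence suffices to start a chain reaction.

\begin{proposition}
\label{prop:avalanche}
Assume \eqref{eq:deep}.
For every $\epsilon > 0$ and $K \geq 1$, there is $c > 0$ with the following property.
Let $m_0 < m \leq 2L$ be even, and condition on $\mathcal{F}_{m_0 - 1}$ and on the router of block $m_0$.
Suppose that token $n$ is firmly misrouted in that block, and that $\|\x_{m_0-1,n}\|$ and $\|\hx_{m_0-1,n}\|$ lie in $[1/K, K]$.
Then, with conditional probability at least $1 - \epsilon$,
\begin{equation*}
    A(\x_{m,n}, \hx_{m,n}) \geq c\, \frac{m - m_0}{L} \qquad \text{and} \qquad \err_{m,n} \geq c\, \frac{m - m_0}{L}.
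\end{equation*}
\end{proposition}
\begin{proof}
All probabilities are conditional, and the constants may depend on $\epsilon$ and $K$.
We omit the index $n$ and put $V_j = \Pi_j^{-1} A(\x_j, \hx_j)^{-1}$.

By \eqref{eq:supermartingales} and \eqref{eq:norm-upper}, restarted at time $m_0 - 1$, there is $K_1$ such that $\|\x_j\|, \|\hx_j\| \in [1/K_1, K_1]$ for all $j \geq m_0$, except with probability $\epsilon/4$.
By \eqref{eq:jump} and Lemma~\ref{lemma:hidden}, the features of block $m_0$ have $\Delta \geq c$, except with probability $\epsilon/4$.
Given such features, Theorem~\ref{thm:residual} yields $\Ex V_{m_0} \leq C/\xi$, regardless of the error before that block.
From then on, $V_j$ is a supermartingale.
The maximal inequality provides $K_2$ such that $V_j \leq K_2/\xi$ for all $j \geq m_0$, except with a further probability $\epsilon/4$.

Let $\tau$ be the first $j \geq m_0$ at which one of the norms leaves $[1/K_1, K_1]$ or $V_j > K_2/\xi$.
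We have shown that $\Prob(\tau \leq 2L) \leq 3\epsilon/4$.
On $\{\tau > j - 1\}$, with $j > m_0$, Theorem~\ref{thm:residual} gives
\begin{equation*}
    \Ex [ V_j \mid \mathcal{F}_{j-1}, \f_j, \hf_j ] \leq V_{j-1} \big( 1 + c \xi^2 \Delta^2 V_{j-1}^2 \big)^{-1/2},
\end{equation*}
where $\Delta$ refers to the features of block $j$.

Let $j$ be even.
The angle seen by the router satisfies $\sin\theta \geq c / V_{j-1}$.
By Proposition~\ref{prop:misrouting}, Lemma~\ref{lemma:hidden}, and \eqref{eq:jump}, we have $\Delta \geq c$ with probability at least $c / V_{j-1}$.
Since $\xi V_{j-1} \leq K_2$, the last factor above is then at most $1 - c \xi^2 V_{j-1}^2$.
Consequently,
\begin{equation*}
    \Ex [ V_j \mid \mathcal{F}_{j-1} ] \leq V_{j-1} - c \xi^2 V_{j-1}^2 \qquad \text{on } \{\tau > j - 1\}.
\end{equation*}
Put $v_j = \Ex [ V_j \M{1}_{\{\tau > j\}} ] < \infty$.
This sequence is non-increasing.
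For even $j$, Jensen's inequality gives $v_j \leq v_{j-1} - c \xi^2 v_{j-1}^2$, and hence $v_j^{-1} \geq v_{j-1}^{-1} + c \xi^2$.
It follows that $v_m \leq CL / (m - m_0)$.

By Markov's inequality, with probability at least $1 - \epsilon$, we have both $\tau > m$ and $V_m \leq CL / (m - m_0)$.
This bounds the area from below, and $\err_{m,n} \geq A(\x_m, \hx_m) / K_1^2$.
\end{proof}

The unit round-off does not appear in this bound.
It only determines when the first misrouting takes place.

\begin{proposition}
\label{prop:ignition}
Assume \eqref{eq:deep}.
Let $J$ be a non-empty set of inexact tokens such that
\begin{equation}
\label{eq:separated}
    \sin \angle(\x_{0,n}, \x_{0,n'}) \geq 1/2, \qquad n, n' \in J, \quad n \neq n'.
\end{equation}
For every $0 < \epsilon < 1$, there are $K$ and $c$, independent of $J$, with the following property.
For $l \leq L$, put $\lambda = c\, l \min\{1, |J|\uh\}$.
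With probability at least $(1 - \epsilon) \lambda / (1 + \lambda)$, some $n \in J$ is firmly misrouted in a block $m \leq 2l$ for which $\|\x_{m-1,n}\|, \|\hx_{m-1,n}\| \in [1/K, K]$.
\end{proposition}
\begin{proof}
Call token $n$ \emph{regular} at time $m$ if both of its norms lie in $[1/K, K]$ and $A(\x_{m,n}, \hx_{m,n}) \geq \uh/K$.
Let $H_m$ be the event that at least half of the tokens in $J$ are regular at time $m$, and that
\begin{equation*}
    \sum_{n, n' \in J,\ n \neq n'} A(\x_{m,n}, \x_{m,n'})^{-1} \leq K |J|^2.
\end{equation*}
By \eqref{eq:supermartingales} and \eqref{eq:norm-upper}, an inexact token is irregular with probability at most $C/K$, and the sum has expectation at most $C|J|^2$.
By Markov's inequality, we can choose $K$ so that $\Prob(H_m) \geq 1 - \epsilon$ for every $m$.

Let $m$ be even, condition on $\mathcal{F}_{m-1}$, and suppose that $H_{m-1}$ holds.
Every regular token has $\sin\theta \geq a = \uh/K^3$.
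Let $Z$ count the regular tokens in $J$ whose event $\Omega$ from Proposition~\ref{prop:misrouting} occurs. Then
\begin{equation*}
    \Ex Z \geq c |J| a, \qquad \Ex Z^2 \leq \Ex Z + C K^3 |J|^2 a^2.
\end{equation*}
Hence $\Prob(Z > 0) \geq (\Ex Z)^2 / \Ex Z^2 \geq p$, where $p = c \min\{1, |J|\uh\}$ and $c$ depends on $K$.

Let $\tau$ be the first block in which a token from $J$ that enters as regular is firmly misrouted, and let $P = \Prob(\tau \leq 2l)$.
For even $m \leq 2l$,
\begin{equation*}
    \Prob(\tau = m) \geq p\, \Prob(\{\tau \geq m\} \cap H_{m-1}) \geq p (1 - \epsilon - P).
\end{equation*}
Summing over $m$ gives $P \geq lp (1 - \epsilon - P)$, which is the claim.
\end{proof}

\begin{theorem}
\label{thm:threshold}
Assume \eqref{eq:deep}, and let $L \geq 2$.
\begin{enumerate}
    \item For every input and every $\delta > 0$,
    \begin{equation*}
        \Prob\Big( \max_n \err_{2L,n} \geq \delta \Big) \leq CN \big( L\uh + \uh^2/\delta^2 \big) + N 2^{-d}.
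    \end{equation*}
    \item For every $0 < \epsilon < 1$, there is $c_\epsilon > 0$ such that every non-empty set $J$ of inexact tokens with \eqref{eq:separated} satisfies
    \begin{equation*}
        \Prob\Big( \max_{n \in J} \err_{2L,n} \geq c_\epsilon \Big) \geq (1 - \epsilon) \frac{\lambda}{1 + \lambda}, \qquad \lambda = c_\epsilon L \min\{1, |J|\uh\}.
    \end{equation*}
\end{enumerate}
The constants do not depend on $\uh$, $L$, $N$, $d$, $D$, or the rounding rule.
\end{theorem}
\begin{proof}
Until the first misrouting, the computation coincides with the one that replays the routing.
By Propositions~\ref{prop:moe-upper} and~\ref{prop:replay}, the probability that the first misrouting occurs in block $m$ and that $\zeta > m - 1$ is at most $CN\uh$.
We sum over $m$, apply Markov's inequality to the $N$ errors of the replayed computation, and use \eqref{eq:norm-lower}.
This proves the first statement.

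For the second, apply Proposition~\ref{prop:ignition} with $l = \lfloor L/2 \rfloor$ and $\epsilon/2$.
Let $m_0 \leq L$ be the first block in which its event occurs, and let $n$ be the first token for which it does.
The event that this pair takes a given value is determined by $\mathcal{F}_{m_0 - 1}$ and the router of block $m_0$.
We may thus apply Proposition~\ref{prop:avalanche} with $m = 2L$ and $\epsilon/2$.
\end{proof}

Suppose that all $N$ tokens are inexact and satisfy \eqref{eq:separated}.
Up to the term $N 2^{-d}$, an error of order one then occurs with probability of order $\min\{1, NL\uh\}$.
To keep this probability below a small constant,
\begin{equation*}
    \log_2 (1/\uh) = \log_2 N + \log_2 L + \mathcal{O}(1)
\end{equation*}
bits are necessary and sufficient.
Taking $J = \{n\}$ shows that any prescribed inexact token, such as the last one, has an error of order one with high probability once $L\uh$ is large.
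The proof bounds the angle between the two states, so a final layer normalisation does not remove the error.

\subsection{The limiting error}
At random initialisation, the size of the avalanche can be computed.

\begin{theorem}
\label{thm:limit}
Let $\sigma = 1$ and $\xi = (2L)^{-1/2}$, and let every $\bW$ vanish.
Fix $d_{head}$, $N$, and the Gram matrix $\M{\Gamma}$ of the input, and assume that no two input columns are collinear.
There are deterministic functions $e_n$, with $ct \leq e_n(t) \leq Ct$ on $[0,1]$, that have the following property.
Consider any sequence of models and rounding rules for which all tokens are inexact, $d, L \to \infty$, and $\uh \to 0$.
Then, in probability,
\begin{equation*}
    \err_{2 \lfloor tL \rfloor, n} \to
    \begin{cases}
        0 & \text{if } L\uh \to 0, \\
        e_n(t) & \text{if } L\uh \to \infty.
    \end{cases}
\end{equation*}
The functions $e_n$ and the constants depend only on $\M{\Gamma}$, $k$, $E$, $d_{head}$, the gates, and the positional encoding.
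\end{theorem}
\begin{proof}
The first case follows from the proof of Theorem~\ref{thm:threshold}, which applies at every depth.
Suppose that $L\uh \to \infty$.

\emph{(Kernels)}
Consider two sequences of $N$ unit vectors with joint Gram matrix $\M{C} \in \Real^{2N \times 2N}$, and compute the exact features of each sequence with the same weights.
Their expected Gram matrix depends only on $\M{C}$, and not on $d$ or $D$.
We denote it by $\M{K}_A(\M{C})$ for attention and by $\M{K}_M(\M{C})$ for the MoE.

The entries of $\M{K}_A$ are Gaussian expectations of smooth functions with polynomially bounded second derivatives, under a covariance that is linear in $\M{C}$.
By the Gaussian interpolation formula, $\M{K}_A$ is Lipschitz.

The entries of $\M{K}_M(\M{C})$ are $K(c_{a,b})$, where
\begin{equation*}
    K(\rho) = \frac{1}{E} \sum_{i=1}^{E} \Ex [ \gamma_i(\g) \gamma_i(\g') ] \cdot \Ex [ \mathsf{GELU}(z)\, \mathsf{GELU}(z') ],
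\end{equation*}
and the pairs $(g_i, g_i')$ and $(z, z')$ are independent and standard Gaussian with correlation $\rho$.
Hermite expansions show that $K$ is a power series with non-negative, summable coefficients.
It is therefore continuous on $[-1,1]$ and smooth on $(-1,1)$, and $\psi(z) = K(1) - K(1 - z)$ is increasing and concave on $[0,1]$.
Moreover, $2\psi(z)$ is the mean-square distance between the features of unit vectors at distance $\sqrt{2z}$.
Propositions~\ref{prop:moe-upper} and~\ref{prop:misrouting} with $\uh = 0$, together with \eqref{eq:jump}, give
\begin{equation}
\label{eq:psi}
    \psi(z) \leq C \sqrt{z} \quad (0 \leq z \leq 2), \qquad \psi(z) \geq c \sqrt{z} \quad (0 \leq z \leq 1).
\end{equation}

\emph{(Compactness)}
Let $\M{Q}_m$ be the Gram matrix of the $N$ exact and $N$ computed columns after block $m$, and let $\M{C}(\M{Q})$ denote $\M{Q}$ scaled to unit diagonal.
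Propositions~\ref{prop:moe-upper} and~\ref{prop:attention}, with $\y = \hy$, show that rounding changes the expected Gram matrix of the features by $\mathcal{O}(\uh)$.
Hence
\begin{equation*}
    \Ex [ \M{Q}_m - \M{Q}_{m-1} \mid \mathcal{F}_{m-1} ] = \xi^2 \big( \M{K}(\M{C}(\M{Q}_{m-1})) + \mathcal{O}(\uh) \big),
\end{equation*}
where $\M{K}$ alternates between $\M{K}_A$ and $\M{K}_M$.
This drift is positive semidefinite and of size $\mathcal{O}(\xi^2)$.
By \eqref{eq:norm-upper} and the fourth-moment bounds, each entry of the centred increment has variance at most $C(\xi^2/d + \xi^4)$.
The martingale part thus tends to zero uniformly in probability, by Doob's inequality.
Consequently, the processes $t \mapsto \M{Q}_{2\lfloor tL \rfloor}$ are tight, and every limit in distribution almost surely solves
\begin{equation}
\label{eq:ode}
    \M{Q}' = \tfrac{1}{2} \M{K}_A(\M{C}(\M{Q})) + \tfrac{1}{2} \M{K}_M(\M{C}(\M{Q})), \qquad
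    \M{Q}(0) = \begin{bmatrix} \M{\Gamma} & \M{\Gamma} \\ \M{\Gamma} & \M{\Gamma} \end{bmatrix}.
\end{equation}

\emph{(Separation)}
Fix $n$ and $t > 0$.
Apply Proposition~\ref{prop:ignition} with $J = \{n\}$ and $l = \lfloor tL/2 \rfloor$, for which $\lambda \to \infty$, and then Proposition~\ref{prop:avalanche} with $m = 2\lfloor tL \rfloor$.
In any limit, the area spanned by the two states of token $n$ at time $t$ is at least $c_\epsilon t$ with probability at least $(1 - \epsilon)^2$.
It is thus positive almost surely.
The $2 \times 2$ principal minors of $\M{Q}(t)$ are non-decreasing, since $\M{Q}'$ is positive semidefinite.
Almost surely, therefore, all of them are positive for all $t > 0$.
We call such a solution \emph{separating}.

\emph{(Uniqueness)}
We show that \eqref{eq:ode} has only one separating solution.
Minors that belong to different tokens are positive from the start, so the corresponding correlations stay in a compact subset of $(-1,1)$, on which $K$ is Lipschitz.
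The two diagonal blocks of $\M{Q}$ then solve the same closed Lipschitz equation.
They both equal its unique solution $\M{P}(t)$, and $1 \leq p_{n,n} \leq C$.

Let $\M{B}$ be the off-diagonal block, and put $z_n = 1 - b_{n,n}/p_{n,n}$. Then
\begin{equation*}
    (p_{n,n} z_n)' = \tfrac{1}{2} \psi(z_n) + \tfrac{1}{2} a_n, \qquad 0 \leq a_n \leq C \max_j z_j,
\end{equation*}
where $2a_n$ is the mean-square distance between the two attention features of token $n$, bounded by Proposition~\ref{prop:attention}.
Since $z_n(t) > 0$ for $t > 0$, the bounds \eqref{eq:psi} imply $ct^2 \leq z_n(t) \leq Ct^2$.
Choose $t_0 > 0$ so that $z_n \leq 1$ on $[0, t_0]$.
With $H(z) = \int_0^z dv/\psi(v)$, the equation becomes
\begin{equation*}
    H(z_n)' = \frac{1}{2p_{n,n}} + \frac{\beta_n}{\psi(z_n)}, \qquad \beta_n = \frac{a_n/2 - p_{n,n}' z_n}{p_{n,n}}.
\end{equation*}
Here, $\beta_n$ is Lipschitz in $\M{B}$, while $|\beta_n| \leq Ct^2$ and $ct \leq \psi(z_n) \leq Ct$.

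Let $\tilde{\M{B}}$ belong to a second separating solution, and let $\delta(t) \leq Ct$ be the largest entry of $|\M{B}(t) - \tilde{\M{B}}(t)|$.
Concavity gives $\psi'(z) \leq \psi(z)/z$, so $|\psi(z_n) - \psi(\tilde{z}_n)| \leq C\delta(t)/t$.
It follows that $|H(z_n)' - H(\tilde{z}_n)'| \leq C\delta(t)/t$.
Integrating, and using $1/H' = \psi \leq Ct$ between $z_n$ and $\tilde{z}_n$, we obtain
\begin{equation*}
    |z_n(t) - \tilde{z}_n(t)| \leq Ct \int_0^t \frac{\delta(v)}{v}\, dv.
\end{equation*}
The off-diagonal entries of $\M{B}$ obey Lipschitz equations, so they differ by at most $C \int_0^t \delta(v)\, dv$.
The bounded function $\delta(t)/t$ therefore satisfies $\delta(t)/t \leq C \int_0^t \delta(v) v^{-1} dv$, and vanishes on $(0, t_0]$ by Gr\"onwall's inequality.
After $t_0$, all off-diagonal correlations stay away from $\pm 1$ and \eqref{eq:ode} is Lipschitz.

The limit is thus deterministic, and the convergence holds in probability.
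The claim follows with $e_n(t) = \sqrt{2 z_n(t)}$.
\end{proof}

For the first token, attention is linear, so $a_1 = z_1$ and $p_{1,1}(t) = 1 + (1 + K(1))t/2$.
Separating variables gives the limiting error in closed form:
\begin{equation*}
    \int_0^{e_1(t)^2/2} \frac{dz}{\psi(z) - K(1) z} = \frac{\ln p_{1,1}(t)}{1 + K(1)}.
\end{equation*}
For example, take $k = 1$, $E = 2$, and $\chi_i = \sqrt{2}$, which corresponds to the usual variance $1/D$ for each down-projection.
The formula yields $e_1(1) \approx 0.05$.
In this model, sufficient width and depth turn an arbitrarily small rounding of the input into an output error of about five per cent.

\end{document}
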